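\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathcal{P}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\fund}{\mathfrak{F}}
\newcommand{\precdot}{\mathrel{\ooalign{$\prec$\cr\hidewidth\hbox{$\cdot$}\cr}}}

\begin{document}

\title{Unobstructed $(\P,\rho)$-partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assaf and Bergeron proved that the generating polynomial $\fund_{\P,\rho}$ of $(\P,\rho)$-partitions is slide positive when $\rho$ is a flag, and Nadeau and Tewari extended this to a larger family of restrictions. We consider arbitrary restrictions. We define a configuration in $(\P,\rho)$, called an obstruction, that can be detected in polynomial time. Our main theorem states that $(\P,\rho)$ has no obstruction if and only if $\fund_{\Q,\rho}$ is slide positive for every filter $\Q$ of $\P$, including $\P$ itself. The unobstructed pairs strictly contain both earlier families, and we give an explicit rule for their slide expansions. We also prove that deciding slide positivity of the single polynomial $\fund_{\P,\rho}$ is NP-hard, even when $\rho\le 6$, so the quantifier over filters cannot be removed from any efficient criterion unless $\mathrm{P}=\mathrm{NP}$.
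\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Stanley \cite{Sta72} showed that the $\P$-partitions of a labelled poset split according to its linear extensions. In the language of Gessel \cite{Ges84}, their generating function is therefore a sum of fundamental quasisymmetric functions. Assaf and Bergeron \cite{AB20} placed an upper bound on each element of the poset. The generating function then becomes a polynomial, and the relevant basis consists of the slide polynomials of Assaf and Searles \cite{AS17}. The coefficients in this basis may be negative. In this paper we identify the source of the negative coefficients.

A \emph{labelled poset} $\P$ is a partial order $\prec$ on a finite set of integers, and $<$ is the usual order on these labels. A cover $u\precdot v$ has \emph{bottom} $u$ and \emph{top} $v$. It is \emph{weak} if $u<v$ and \emph{strict} if $u>v$. Given a \emph{restriction} $\rho\colon\P\to\mathbb Z$, a \emph{$(\P,\rho)$-partition} is a map $f\colon \P\to\mathbb Z_{>0}$ with $f\le\rho$ such that $f(u)\le f(v)$ for weak covers $u\precdot v$ and $f(u)<f(v)$ for strict ones. These maps form a set $\A_\rho(\P)$ with generating polynomial
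\[ \fund_{\P,\rho}=\sum_{f\in\A_\rho(\P)}\ \prod_{u\in\P}x_{f(u)}. \]
A polynomial is \emph{slide positive} if all its coefficients in the slide basis are nonnegative.

The main theorem of \cite{AB20} gives slide positivity for \emph{$\P$-flags}, the positive restrictions that are constant along weak covers and weakly increasing along strict covers. The strongest extension we know of is due to Nadeau and Tewari \cite{NT24}. Their \emph{LF-flags}, recalled in Section~\ref{sec:slides}, produce strictly more sets of partitions than $\P$-flags do. Both kinds of flag satisfy, for each cover $u\precdot v$,
\begin{equation}\label{e:flag}
\rho(u)\ge\rho(v)\ \text{ if the cover is weak},\qquad \rho(u)\le\rho(v)\ \text{ if it is strict}.
\end{equation}
Both hypotheses also pass to every \emph{filter}, that is, to every upward closed subset of $\P$.

We now drop all assumptions on $\rho$. Working down from the maximal elements, define the \emph{level} $\ell(u)$ to be the minimum of $\rho(u)$, the numbers $\ell(v)$ for weak covers $u\precdot v$, and the numbers $\ell(v)-1$ for strict covers $u\precdot v$. Set
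\[ \P_u=\{v\mid v\succeq u\},\qquad S_t(u)=\{v\in\P_u\mid \ell(v)\le t\}. \]

\begin{definition}\label{def:fork}
A pair $(u,t)$, with $u\in\P$ and $t\ge\ell(u)$ an integer, is a \emph{fork} if
\begin{enumerate}
\item[(F1)] $u$ is the bottom of a weak cover,
\item[(F2)] every cover within $S_t(u)$ is strict, and
\item[(F3)] every cover within $\P_u$ whose top has level $t+1$ is weak.
\end{enumerate}
A fork is an \emph{obstruction} if moreover
\begin{enumerate}
\item[(F4)] $|S_j(u)|<j$ whenever $\ell(u)\le j\le t$.
\end{enumerate}
We call $(\P,\rho)$ \emph{unobstructed} if it has no obstruction.
\end{definition}

A \emph{slide decomposition} splits a set of partitions into standard pieces, each enumerated by one slide polynomial (Definition~\ref{def:slideset}). Our main theorem, proved in Sections~\ref{sec:positive} and~\ref{sec:negative}, is the following.

\begin{theorem}\label{thm:main}
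For any labelled poset $\P$ and any $\rho\colon\P\to\mathbb Z$, the following are equivalent.
\begin{enumerate}
\item[(a)] $(\P,\rho)$ is unobstructed.
\item[(b)] $\A_\rho(\Q)$ has a slide decomposition for every filter $\Q$ of $\P$.
\item[(c)] $\fund_{\Q,\rho}$ is slide positive for every filter $\Q$ of $\P$.
\item[(d)] $\fund_{\P_u,\rho}$ is slide positive for every $u\in\P$.
\end{enumerate}
Condition \textup{(a)} can be tested in polynomial time.
\end{theorem}

Thus being unobstructed is the weakest sufficient condition for slide positivity that passes to filters. It is implied by \eqref{e:flag}, and it covers sets of partitions that come from no flag under any relabelling (Example~\ref{ex:new}).

One would like a similar criterion for the positivity of $\fund_{\P,\rho}$ alone. In Section~\ref{sec:hard} we show that this is too much to expect.

\begin{theorem}\label{thm:hard}
Deciding whether $\fund_{\P,\rho}$ is slide positive is NP-hard, even for restrictions with values in $\{1,\dots,6\}$.
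\end{theorem}

In particular, unless $\mathrm{NP}=\mathrm{coNP}$, no family of efficiently recognizable forbidden configurations characterizes the positivity of a single polynomial.

The proofs in \cite{AB20,NT24} break ties between equal values using one fixed labelling. Ours removes one maximal element at a time and reorders the remaining maximal elements after each step, in the spirit of recursive atom orderings \cite{BW83}. The step that restores the removed element is a bijective form of the slide creators of Nadeau, Spink and Tewari \cite{NST24}. That positivity need not come from a fixed labelling was suggested by an example of McNamara \cite[Remark~5.9]{McN06} for posets with arbitrarily assigned weak and strict edges.

\section{Slide polynomials and flags}\label{sec:slides}

We first collect the known results that we use. We index slide polynomials by weakly increasing words. The corresponding weak composition of \cite{AS17,AB20} records the multiplicities of the letters, so our $\fund_{224}$ is their $\fund_{(0,2,0,1)}$. For a word $i$, write $x_i=x_{i_1}x_{i_2}\cdots$.

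For a weakly increasing integer word $a=a_1\cdots a_n$, a word $i$ of length $n$ is \emph{$a$-compatible} if
\[ 1\le i_1\le\dots\le i_n,\qquad i_j\le a_j,\qquad i_j<i_{j+1}\ \text{ whenever } a_j<a_{j+1}. \]
Let $\fund_a$ be the sum of $x_i$ over the $a$-compatible words. It vanishes if $a_1\le 0$, and otherwise it is a \emph{slide polynomial}. Slide polynomials form a basis of the polynomial ring, and a product of slide polynomials is slide positive \cite[Theorems~3.9 and~5.11]{AS17}.

\begin{definition}\label{def:slideset}
Let $\L=(z_1,\dots,z_n)$ be a linear extension of $\P$. The \emph{slide set} $\Sigma(\L,a)$ consists of the maps $f$ for which $f(z_1)\cdots f(z_n)$ is $a$-compatible. A \emph{slide decomposition} of $\A_\rho(\P)$ is an expression of it as a disjoint union of slide sets.
\end{definition}

The generating polynomial of $\Sigma(\L,a)$ is $\fund_a$, so a slide decomposition implies slide positivity.

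In our conventions, $\rho$ is an \emph{LF-flag} if $\rho(u)<\rho(v)$ implies $u>v$ for all $u,v\in\P$. The order and the labels are both reversed in \cite{NT24}.

\begin{theorem}[{\cite[Section~3]{NT24}}]\label{thm:NT}
If $\rho$ is an LF-flag, then $\fund_{\P,\rho}=\sum_\L\fund_{c(\L)}$, summed over the linear extensions $\L=(z_1,\dots,z_n)$ of $\P$. Here $c=c(\L)$ is given by $c_n=\rho(z_n)$ and
\[ c_j=\begin{cases} c_{j+1} & \text{if } z_j<z_{j+1},\\ \min(\rho(z_j),\,c_{j+1}-1) & \text{if } z_j>z_{j+1}.\end{cases} \]
\end{theorem}

\section{Unobstructed $(\P,\rho)$-partitions}\label{sec:positive}

\subsection{Forks}

The map $\ell$ satisfies the cover inequalities, and every $(\P,\rho)$-partition satisfies $f\le\ell\le\rho$. It is the map $\overline{\rho}^{\P}$ of \cite{AB20}. Levels do not change on passing to a filter, so filters of unobstructed pairs are unobstructed. Note also that (F4) forces $t\ge\ell(u)\ge2$.

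\begin{lemma}\label{lem:basic}
Let $(u,t)$ be a fork.
\begin{enumerate}
\item Each maximal element $s$ of $S_t(u)$ has $\ell(s)=\rho(s)$.
\item If $v\in S_t(u)$ is the bottom of a weak cover, then $(v,t)$ is a fork.
\item If $\ell(u)<j\le t$ and $\P_u$ has no element of level $j$, then $(u,j-1)$ is a fork.
\end{enumerate}
If $(u,t)$ is an obstruction, then so are the forks in \textup{(2)} and \textup{(3)}.
\end{lemma}

\begin{proof}
If $s\precdot w$, then $\ell(w)\ge t+1$, and by (F3) we have $\ell(w)\ge t+2$ when the cover is strict. So no cover attains the minimum defining $\ell(s)$, which proves (1). The other claims follow from the inclusions $\P_v\subseteq\P_u$ and $S_i(v)\subseteq S_i(u)\subseteq S_t(u)$ for $i\le t$.
\end{proof}

By (3), in searching for an obstruction it suffices to test $\ell(u)\le t<\ell(u)+|\P|$. This takes polynomial time.

The simplest forks will be used twice, so we record them. They come directly from Definition~\ref{def:fork}, with $S_{\ell(v)}(v)=\{v\}$.

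\begin{lemma}\label{lem:simple}
Suppose that $v$ is not maximal, all covers within $\P_v$ are weak, and $v$ is the only element of its level in $\P_v$. Then $(v,\ell(v))$ is a fork, and it is an obstruction if $\ell(v)\ge2$. \qed
\end{lemma}

\begin{proposition}\label{prop:flags}
If $\rho$ satisfies \eqref{e:flag}, then $(\P,\rho)$ has no fork.
\end{proposition}

\begin{proof}
Let $(u,t)$ be a fork and let $s$ be maximal in $S_t(u)$. By (F2), \eqref{e:flag} and Lemma~\ref{lem:basic}(1), we have $\rho(u)\le\rho(s)\le t$. For a weak cover $u\precdot y$ we get $\ell(y)\le\rho(y)\le\rho(u)\le t$, contradicting (F2).
\end{proof}

\begin{example}\label{ex:new}
Let $\P$ have the strict cover $2\precdot1$ and the weak covers $2\precdot3$ and $2\precdot4$. Let $(\rho(1),\dots,\rho(4))=(3,2,4,3)$, so that $\ell=\rho$. A fork would have $u=2$. For $t=2$ the cover $2\precdot1$ violates (F3), and for $t\ge3$ the cover $2\precdot4$ violates (F2). Hence there is no fork.

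The set $\A_\rho(\P)$ determines which covers are strict, and it determines the bounds on the maximal elements. So any flag producing this set, under any relabelling, would give $4=\rho(3)\le\rho(2)\le\rho(1)=3$ by \eqref{e:flag}. Thus the theorems of \cite{AB20,NT24} do not apply. The same holds for $\rho+m$, for every $m\ge0$.
\end{example}

\subsection{Removing a maximal element}

Fix a maximal element $z$ of $\P$, and put $r=\ell(z)$ and $\P'=\P\setminus\{z\}$. Say that $v$ is \emph{ahead of $z$} if $v$ is maximal in $\P$, $\ell(v)=r$ and $v>z$. Define a restriction on $\P'$ by
\begin{equation}\label{e:rhoz}
\rho_z(v)=\begin{cases} r-1 & \text{if $v$ is ahead of $z$},\\ \min(\ell(v),r) & \text{otherwise}.\end{cases}
\end{equation}
Primes refer to $(\P',\rho_z)$. In particular $\ell'\le\rho_z\le\min(\ell,r)$.

Condition \eqref{e:flag} need not survive this operation. The key point is that the absence of obstructions does.

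\begin{lemma}\label{lem:closure}
If $(\P,\rho)$ is unobstructed, then so is $(\P',\rho_z)$.
\end{lemma}

\begin{proof}
Let $(u,t)$ be an obstruction of $(\P',\rho_z)$, with $u$ maximal among all choices. We construct an obstruction of $(\P,\rho)$.

Put $S'=S'_t(u)$ and $H'=\P'_u\setminus S'$. By Lemma~\ref{lem:basic}(2), $u$ is the only element of $S'$ that is the bottom of a weak cover of $\P'$. The top of such a cover lies in $H'$, so $2\le t<r$. Thus $\ell>t$ on $H'\cup\{z\}$. By Lemma~\ref{lem:basic}(1), each maximal element $s$ of $S'$ has $\rho_z(s)\le t$. Finally, for $v\in S'$ and $j\le t$ we have $S_j(v)\subseteq S'_j(u)$, and hence
\begin{equation}\label{e:hall}
|S_j(v)|<j\qquad\text{whenever } v\in S' \text{ and } \ell(v)\le j\le t.
\end{equation}

\emph{Case 1: $t\le r-2$.} Each maximal element $s$ of $S'$ has $\ell(s)=\rho_z(s)\le t$ by \eqref{e:rhoz}, so $S_t(u)=S'$. An element of $\P_u$ with $\ell=t+1$ lies in $H'$, and so it also has $\ell'=t+1$. Therefore (F1)--(F3) carry over to $\P$, and $(u,t)$ is an obstruction by \eqref{e:hall}.

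From now on let $t=r-1$. Then $\ell'=\rho_z=r$ on $H'$. So $\ell\ge r$ on $H'$, and no element of $H'$ is ahead of $z$. By (F3), every cover in $\P'_u$ with top in $H'$ is weak. A saturated chain from $u$ to an element of $H'$ must therefore leave $S'$ at $u$, and all its covers are weak. Together with (F2), this gives the comparison of labels
\begin{equation}\label{e:labels}
s\le u<h\qquad (s\in S',\ h\in H').
\end{equation}
Moreover, each maximal element of $S'$ either has $\ell\le t$ or is ahead of $z$.

\emph{Case 2: some $v\in S'$ with $v<z$ is the bottom of a weak cover of $\P$.} By (F2), every $s\in S'\cap\P_v$ has $s\le v<z$, so it is not ahead of $z$. Hence $S_t(v)=S'\cap\P_v$, and (F2) holds for $(v,t)$.

Consider a cover within $\P_v$ whose top has $\ell=r$. If the top lies in $H'$, the cover is weak. Otherwise the top is $z$. The bottom then either has $\ell\ge r$, or lies in $S'\cap\P_v$ and has a label smaller than $z$. In both cases the cover is weak. So (F3) holds, and $(v,t)$ is an obstruction by \eqref{e:hall}.

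\emph{Case 3: there is no such $v$.} Then $u>z$, and every cover $s\precdot z$ with $s\in S'$ is strict. By \eqref{e:labels}, a cover $h\precdot z$ with $h\in H'$ would also be strict, which is impossible because $\ell(h)\ge\ell(z)$. Thus $H'$ is a filter of $\P$ with only weak covers.

Suppose $H'$ has elements with $\ell=r$, and let $h$ be maximal among them. Since $h>z$ and $h$ is not ahead of $z$, it is not maximal in $\P$. So $(h,r)$ is an obstruction by Lemma~\ref{lem:simple}.

Otherwise $\ell>r$ on $H'$, while $\ell\le r$ on $S'\cup\{z\}$. Then $S_r(u)=\P_u\setminus H'$, and all its covers are strict. A cover within $\P_u$ whose top has level $r+1$ has its top in $H'$, so it is weak. Finally $|S_r(u)|\le|S'|+1\le t<r$. Together with \eqref{e:hall}, this shows that $(u,r)$ is an obstruction.
\end{proof}

\subsection{Fundamental Theorem for unobstructed $(\P,\rho)$-partitions}

For $f\in\A_\rho(\P)$, let $U(f)$ be the set on which $f$ attains its maximum. It is a filter with only weak covers. Among the elements of smallest level in $U(f)$, consider those that are maximal in $\P$. If there are any, the one with the largest label is the \emph{leader} of $f$. Let $\A^z$ be the set of $(\P,\rho)$-partitions with leader $z$.

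\begin{lemma}\label{lem:leader}
Let $\P$ be nonempty, and suppose $f\in\A_\rho(\P)$ has no leader. Then $(\P,\rho)$ has a fork. If $(\P,\rho)$ is unobstructed, then $f$ is the constant map $1$.
\end{lemma}

\begin{proof}
Choose $v$ maximal among the elements of smallest level in $U(f)$. It is not maximal in $\P$, so Lemma~\ref{lem:simple} applies. If the resulting fork is not an obstruction, then $\max f=f(v)\le\ell(v)\le1$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $z$ be maximal in $\P$ and let $r=\ell(z)$. Suppose that $\A_{\rho_z}(\P')=\bigsqcup\Sigma(\L,a)$, where all letters of the words $a$ are at most $r$. Then $\A^z=\bigsqcup\Sigma(\L z,ar)$, where $\L z$ and $ar$ are obtained by appending $z$ and $r$.
\end{lemma}

\begin{proof}
Every map $f$ in $\A^z$ or in a set $\Sigma(\L z,ar)$ is positive and attains its maximum $s$ at $z$, with $s\le r$. For any $f$ with these properties, let $g$ be the map on $\P'$ obtained by replacing each value $s$ with $r$. The values of $f$ and $g$ on $\P'$ have the same relative order, and $f\le g$. It suffices to prove
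\[ f\in\A^z\iff g\in\A_{\rho_z}(\P'),\qquad f\in\Sigma(\L z,ar)\iff g\in\Sigma(\L,a). \]

Let $f\in\A^z$ and $v\in\P'$. If $f(v)=s$, then $\ell(v)\ge r$ and $v$ is not ahead of $z$, so $\rho_z(v)=r=g(v)$. If $f(v)<s$, then $g(v)\le\min(\ell(v),r-1)\le\rho_z(v)$. Hence $g\in\A_{\rho_z}(\P')$.

Conversely, let $g\in\A_{\rho_z}(\P')$. Then $f\le\ell$. If $f(v)=s$ with $v\ne z$, then $\rho_z(v)=r$. So $\ell(v)\ge r$, which excludes a strict cover $v\precdot z$, and $v$ is not ahead of $z$. Thus $f$ is a $(\P,\rho)$-partition with leader $z$.

For the second equivalence, write $\L=(z_1,\dots,z_{n-1})$. If $f\in\Sigma(\L z,ar)$, then $f(z_j)=s$ forces $a_j=r$, so $g$ obeys the bounds $a$ and lies in $\Sigma(\L,a)$. If $g\in\Sigma(\L,a)$, the only condition left to check for $f$ is that $f(z_{n-1})<s$ when $a_{n-1}<r$. This holds because $g(z_{n-1})<r$.
\end{proof}

\begin{theorem}\label{thm:fund}
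If $(\P,\rho)$ is unobstructed, then $\A_\rho(\P)$ has a slide decomposition.
\end{theorem}

\begin{proof}
We use induction on $|\P|$, the empty poset being trivial. By Lemma~\ref{lem:leader}, $\A_\rho(\P)$ is the disjoint union of the sets $\A^z$ and possibly the constant map $1$. The latter forms a slide set $\Sigma(\L,1\cdots1)$.

By Lemma~\ref{lem:closure} and induction, each $\A_{\rho_z}(\P')$ is a disjoint union of nonempty slide sets. A nonempty set $\Sigma(\L,a)$ contains the map $z_j\mapsto a_j$, so the letters of $a$ are at most $\ell(z)$. Lemma~\ref{lem:lift} now decomposes $\A^z$.
\end{proof}

\section{Obstructed $(\P,\rho)$-partitions}\label{sec:negative}

\subsection{A negative coefficient}

To detect an obstruction, we divide out the large variables and then read off one slide coefficient. Each step needs a lemma.

\begin{lemma}\label{lem:T}
Fix $k,t\ge 1$ and a weakly increasing word $c$, possibly empty, with all letters greater than $t$. On homogeneous polynomials of degree $k+1+\deg x_c$, define a linear map $T$ by $T(x_ix_c)=x_i$ if all letters of $i$ are at most $t+1$, and by sending all other monomials to $0$. Then $T$ preserves slide positivity.
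\end{lemma}

\begin{proof}
Take $i$ weakly increasing, so that the concatenation $ic$ is weakly increasing. Compatibility of $ic$ with a word $a$ consists of conditions on $c$ alone, compatibility of $i$ with $a_1\cdots a_{k+1}$, and an upper bound on $i_{k+1}$. So $T\fund_a$ is either zero or the sum of $x_i$ over the $a_1\cdots a_{k+1}$-compatible words with $i_{k+1}\le q$, for some $q$.

This sum is $\fund_b$, where $b_{k+1}=\min(a_{k+1},q)$, and where $b_j=b_{j+1}$ if $a_j=a_{j+1}$ and $b_j=\min(a_j,b_{j+1}-1)$ otherwise.
\end{proof}

\begin{lemma}\label{lem:strict}
Let $\R$ be a labelled poset with $n$ elements and only strict covers. Let $\sigma$ be an order-preserving restriction whose set of values is an interval of integers with maximum $q\ge n$. Then the only slide polynomial with distinct letters occurring in $\fund_{\R,\sigma}$ is $\fund_{(q-n+1)\cdots(q-1)q}$, and its coefficient is $1$.
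\end{lemma}

\begin{proof}
Choose a linear extension along which $\sigma$ weakly increases, and relabel $\R$ so that the labels decrease along it. All covers remain strict, and $\sigma$ becomes an LF-flag. In Theorem~\ref{thm:NT}, only this linear extension gives a word with distinct letters. Along it $\sigma$ grows by at most $1$ at each step, so $c_j=c_{j+1}-1$ for all $j$.
\end{proof}

\begin{proposition}\label{prop:negative}
Let $(u,t)$ be an obstruction with $u$ maximal among all choices. Then $\fund_{\P_u,\rho}$ is not slide positive.
\end{proposition}

\begin{proof}
Take $t$ as small as possible for this $u$. Put $S=S_t(u)$, $k=|S|$ and $H=\P_u\setminus S$. We have $k<t$ by (F4). By Lemma~\ref{lem:basic}, the levels of $S$ fill the interval $[\ell(u),t]$, and $u$ is the only element of $S$ that is the bottom of a weak cover.

The minimal elements of $H$ thus fall into two classes. The class $W$ consists of the tops of the weak covers of $u$. It is nonempty, and its members cover no other element of $\P_u$. The class $V$ consists of the remaining minimal elements. For $v\in V$, all covers within $S\cup\{v\}$ are strict, so $\ell(v)\ge t+2$ by (F3).

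\emph{Step 1: three coefficients.} Let $\varphi$ extract the coefficient of $\fund_{(t-k)\cdots(t-1)t}$ in the slide basis. Let $G=\fund_{S,\ell}$. For $v\in W\cup V$, let $G_v$ enumerate the partitions of $S\cup\{v\}$ with bounds $\ell$ on $S$ and $t$ on $v$. We claim that
\begin{equation}\label{e:three}
\varphi(G_v)=1\ \ (v\in V),\qquad \varphi(G_v)=0\ \ (v\in W),\qquad \varphi(x_{t+1}G)=-1.
\end{equation}
The first equality is Lemma~\ref{lem:strict}. For the others, adjoin one new element to $S$ in three ways: isolated with bound $t$, isolated with bound $t+1$, or strictly below $u$ with bound $\ell(u)-1$. Call the generating polynomials $K_0$, $K_1$ and $K_2$. Lemma~\ref{lem:strict} gives $\varphi(K_0)=\varphi(K_2)=1$ and $\varphi(K_1)=0$. Since $G_v=K_0-K_2$ for $v\in W$, and $x_{t+1}G=K_1-K_0$, the claim follows.

\emph{Step 2: dividing out $H$.} Fix $y\in W$. Form a word $c$ by sorting the levels of the elements of $H$ and deleting one letter. We delete $t+1$ if it occurs, and $\ell(y)$ if it does not. Let $T$ be the map of Lemma~\ref{lem:T}.

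A partition $f$ of $\P_u$ that contributes to $T\fund_{\P_u,\rho}$ has at least $|H|-1$ values greater than $t$, and these are taken on a filter contained in $H$. This filter is either $H\setminus\{v\}$ for some $v\in W\cup V$, or $H$ itself. The inequalities between the filter and its complement hold automatically. Hence
\[ T\fund_{\P_u,\rho}=\sum_{v\in W\cup V}n_vG_v+N\,x_{t+1}G, \]
where $n_v$ counts the $(H\setminus\{v\},\rho)$-partitions of weight $x_c$, and $N$ counts the $(H,\rho)$-partitions of weight $x_{t+1}x_c$. By \eqref{e:three},
\begin{equation}\label{e:coefficient}
\varphi(T\fund_{\P_u,\rho})=\sum_{v\in V}n_v-N.
\end{equation}

\emph{Step 3: the sign.} Suppose that $H$ has an element of level $t+1$. Then $N\ge1$, since it counts the partition $\ell|_H$. The word $c$ has as many letters $\ge t+2$ as $H$ has elements of level $\ge t+2$. Removing an element $v\in V$ leaves too few such elements, so $n_v=0$. Thus \eqref{e:coefficient} is negative.

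Suppose instead that $H$ has no element of level $t+1$. All letters of $c$ are then at least $t+2$. A partition counted by $N$ takes the value $t+1$ exactly once, necessarily at a minimal element of $H$. Conversely, a partition counted by $n_v$ extends to $H$ by giving $v$ the value $t+1$. So $N=\sum_{v\in W\cup V}n_v$, and \eqref{e:coefficient} is at most $-n_y$. This is negative, since $n_y$ counts the restriction of $\ell$ to $H\setminus\{y\}$.

In both cases $T\fund_{\P_u,\rho}$ is not slide positive, and Lemma~\ref{lem:T} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Filters of unobstructed pairs are unobstructed, so Theorem~\ref{thm:fund} gives (a)$\Rightarrow$(b). The implications (b)$\Rightarrow$(c)$\Rightarrow$(d) are immediate, and Proposition~\ref{prop:negative} gives (d)$\Rightarrow$(a). The running time was noted after Lemma~\ref{lem:basic}.
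\end{proof}

\begin{example}
For the chain $2\prec3\prec1$ with bounds $2,3,4$, Assaf and Bergeron \cite{AB20} found the expansion $\fund_{224}+\fund_{234}-\fund_{124}$. The obstruction is $(u,t)=(2,2)$. The proof above takes $k=1$ and $c=4$, and it detects the term $-\fund_{124}$.
\end{example}

\subsection{Two applications}

Adding a constant $m$ to $\rho$ adds $m$ to every level. This preserves forks, and for large $m$ it turns all of them into obstructions. Consequently $(\P,\rho)$ has no fork if and only if $(\P,\rho+m)$ is unobstructed for all large $m$.

\subsubsection{A sum over linear extensions}

For a linear extension $\L$ of $\P$ with last element $z$, define a word $a(\L)$ recursively. Compute the word of $\L\setminus z$ with respect to $(\P',\rho_z)$, and append $\ell(z)$.

\begin{corollary}\label{cor:formula}
If $(\P,\rho)$ has no fork, then
\[ \A_\rho(\P)=\bigsqcup_\L\Sigma(\L,a(\L))\qquad\text{and}\qquad \fund_{\P,\rho}=\sum_\L\fund_{a(\L)}, \]
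where $\L$ runs over the linear extensions of $\P$.
\end{corollary}

\begin{proof}
The construction \eqref{e:rhoz} commutes with adding a constant. So Lemma~\ref{lem:closure}, applied to $\rho+m$ for large $m$, shows that $(\P',\rho_z)$ has no fork. Every partition has a leader by Lemma~\ref{lem:leader}, and the result follows from Lemma~\ref{lem:lift} by induction.
\end{proof}

For a general unobstructed pair, the same recursion computes the expansion, with one extra term $\fund_{1\cdots1}$ at each stage where the constant map $1$ is a partition with no leader.

\begin{example}
In Example~\ref{ex:new}, the linear extensions $2143$, $2413$, $2134$, $2314$, $2431$, $2341$ give, in this order,
\[ \fund_{\P,\rho}=\fund_{2334}+\fund_{2234}+\fund_{2333}+\fund_{2233}+\fund_{2233}+\fund_{2223}. \]
Each term has five monomials, accounting for the $30$ partitions.
\end{example}

\subsubsection{Shifted restrictions}

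If we ask for a decomposition that persists under all shifts, then filters are no longer needed.

\begin{corollary}
The set $\A_{\rho+m}(\P)$ has a slide decomposition for every $m\ge0$ if and only if $(\P,\rho)$ has no fork.
\end{corollary}

\begin{proof}
One direction is Corollary~\ref{cor:formula}. For the other, let $\Q$ be a filter and let $(z_1,\dots,z_k)$ be a linear extension of $\P\setminus\Q$. Take $m$ large, and let $B$ consist of the $f\in\A_{\rho+m}(\P)$ with $f(z_j)=j$ for all $j$ and $f>k$ on $\Q$. The map $f\mapsto f|_\Q-k$ is a bijection from $B$ to $\A_{\rho+m-k}(\Q)$.

If $\Sigma(\L,a)$ meets $B$, then $\L$ begins with $z_1,\dots,z_k$. The intersection then corresponds to the slide set of $\L|_\Q$ with word $(a_{k+1}-k)\cdots(a_n-k)$. Hence $\fund_{\Q,\rho+m'}$ is slide positive for every filter $\Q$ and all large $m'$. By Theorem~\ref{thm:main}, $(\P,\rho)$ has no fork.
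\end{proof}

\section{Positivity of a single polynomial}\label{sec:hard}

A negative term coming from one filter can be cancelled by the rest of the poset.

\begin{example}\label{ex:cancel}
A weak two-element chain with bounds $2,3$ is obstructed, with generating polynomial
\[ E=x_1(x_1+x_2+x_3)+x_2(x_2+x_3)=\fund_{22}+\fund_{23}-\fund_{12}. \]
Adding an isolated element with bound $2$ keeps the obstruction, but gives
\[ E\,\fund_2=\fund_{222}+\fund_{223}+\fund_{122}+\fund_{123}. \]
\end{example}

We now arrange for such a cancellation to depend on the existence of a clique. Encoding cliques by three-valued maps on an incidence poset is a device from scheduling theory \cite{LRK78}.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
It is NP-complete to decide whether a graph $\Gamma$ has a clique on $k$ vertices \cite{Kar72}. Let $\Gamma$ have $N$ vertices and $M$ edges, and put $\kappa=\binom k2$. We may assume that $\Gamma$ has no isolated vertex, that $2\le k<N$, and that $\kappa<M$.

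Let $\P$ be the disjoint union of the following three posets, each generated by the stated inequalities.
\begin{enumerate}
\item The first has elements $c_1,\dots,c_N,d_1,\dots,d_M,u,y$, with
\begin{gather*}
f(c_1)\le\dots\le f(c_N),\qquad f(d_1)\le\dots\le f(d_M)<f(u)\le f(y),\\
f(c_k)<f(d_1),\qquad f(c_N)<f(d_{\kappa+1}).
\end{gather*}
The bounds are $1$ on $c_1,\dots,c_k$, $2$ on the other $c_i$, $3$ on the $d_j$, $5$ on $u$ and $6$ on $y$. The labels are ordered as $u<y<d_1<\dots<d_M<c_1<\dots<c_N$.
\item The second consists of the vertices and edges of $\Gamma$ and two elements $p,q$, with $f(v)<f(e)<f(p)\le f(q)$ whenever $v$ is an endpoint of $e$. The bounds are $2$ on vertices, $3$ on edges, $4$ on $p$ and $5$ on $q$. The labels are ordered as $p<q<\text{edges}<\text{vertices}$.
\item The third is a strict chain with bounds $1,2,3$.
\end{enumerate}

Let $\alpha$ be the generating polynomial of the subposet on the $c_i$ and $d_j$, and let $\beta$ be that of the subposet on the vertices and edges. Both are polynomials in $x_1,x_2,x_3$. Put $\theta=x_1^Nx_2^M$.

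If $f(u)\le3$, then $f(u)=3$, all $f(d_j)=2$ and all $f(c_i)=1$. If $f(u)\ge4$, then $u$ imposes no further condition on these elements. The element $p$ acts in the same way on the vertices and edges. Writing $X=(x_4,x_5,x_6)$, we obtain
\begin{multline}\label{e:product}
\fund_{\P,\rho}=x_1x_2x_3\,\bigl(\theta x_3^2+\theta x_3\,\fund_3(X)+\alpha\,E(X)\bigr)\\
\cdot\bigl(\theta x_3^2+\theta x_3\,\fund_2(X)+\beta\,\fund_1(X)\fund_2(X)\bigr).
\end{multline}

Let $\mu$ be a weakly increasing word in $1,2,3$ that uses all three letters. For any positive weakly increasing word $b$, we have $x_\mu\fund_b(x_4,x_5,\dots)=\fund_{\mu b'}$, where $b'$ is obtained by adding $3$ to each letter of $b$. Every monomial of \eqref{e:product} is divisible by $x_1x_2x_3$. Therefore \eqref{e:product} is slide positive if and only if, in its expansion in the $\fund_b(X)$, all coefficients are polynomials in $x_1,x_2,x_3$ with nonnegative coefficients.

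By Example~\ref{ex:cancel} and the positivity of slide products, the only negative contribution comes from $-\fund_{12}(X)$ in the term $\alpha\theta x_3^2E(X)$. Since $\fund_3\fund_2=\fund_{22}+\fund_{23}$ and $\fund_1\fund_2=\fund_{11}+\fund_{12}$, the total coefficient of $\fund_{12}(X)$ is $x_1x_2x_3^3\,\theta\,(\beta-\alpha)$. So $\fund_{\P,\rho}$ is slide positive if and only if $\beta-\alpha$ has nonnegative coefficients.

The monomials of $\alpha$, each with coefficient $1$, are
\[ x_1^{N-i}\,x_2^{\,i+M-j}\,x_3^{\,j}\qquad(0\le i\le N-k,\ \ 0\le j\le M), \]
subject to $i=0$ or $M-j\le\kappa$. Such a monomial occurs in $\beta$ exactly when some $N-i$ vertices of $\Gamma$ span at least $M-j$ edges. This is automatic when $i=0$. If $\Gamma$ has a $k$-clique, it holds in the other cases too, by taking a vertex set that contains the clique. Conversely, the case $(i,j)=(N-k,M-\kappa)$ produces a $k$-clique.

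Hence $\fund_{\P,\rho}$ is slide positive if and only if $\Gamma$ has a $k$-clique. The pair $(\P,\rho)$ is constructed in polynomial time.
\end{proof}

\begin{remark}
The reduction uses the lower bound $f\ge1$ in an essential way. We do not determine the complexity of deciding whether the polynomials $\fund_{\P,\rho+m}$ are slide positive for all $m\ge0$.
\end{remark}

\end{document}
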